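\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Tm}{Theorem}[section]
\newtheorem{La}[Tm]{Lemma}
\newtheorem{Dn}[Tm]{Definition}
\newtheorem{Rk}[Tm]{Remark}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\sq}{{\rm sq}_-}
\newcommand{\Dom}{{\rm Dom}\,}
\newcommand{\bk}{{\bf k}}
\newcommand{\qed}{\hfill$\Box$\par\medskip}

\begin{document}

\title{A short proof of the Bolotnikov--Kheifets--Rodman theorem on
functions with indefinite Pick matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short, self-contained proof is given of the theorem that describes the
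functions on the unit disk, less a discrete set, whose Pick matrices have
a bounded number of negative eigenvalues. It covers the description by
poles and jumps, the criterion of Hindmarsh type, and the sharp bound on
the order of the Pick matrices that are needed. Pick matrices are treated
as Gram matrices of vectors in $\ell^2\oplus\ell^2$ with an indefinite
inner product. Poles and jumps then produce linearly independent vectors
whose first component is zero, and this observation replaces the long
matrix computation in the original proof. The theorems of Hindmarsh and of
Krein and Langer are not assumed.
\end{abstract}

\noindent{\bf Key Words}: Pick matrices, Schur functions, negative squares.

\smallskip

\noindent{\bf 2020 Mathematics Subject Classification}: 30E05, 15A63, 46C20.

\section{Introduction and main results}

An analytic function on the open unit disk $\D$ whose modulus does not
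exceed one is known as a {\em Schur function}. With any complex valued
function $f$ on a subset $\Dom(f)$ of $\D$ one associates the kernel and
the {\em Pick matrices}
$$
K_f(z,w)=\frac{1-f(z)f(w)^*}{1-zw^*},\qquad
P_n(f;z_1,\ldots,z_n)=\left[K_f(z_i,z_j)\right]_{i,j=1}^n,
$$
where $z_1,\ldots,z_n\in\Dom(f)$ are distinct. The Pick matrices of a Schur
function $S$ are positive semidefinite. Indeed, multiplication by $S$ is a
contraction $M_S$ on the Hardy space, and these matrices represent the
form of $I-M_SM_S^*$ on the Szeg\H{o} kernels. Hindmarsh \cite{H} found a
strong converse.

\begin{Tm}\label{T:H}
If all Pick matrices of order at most three of a function $\sigma$ on an
open set $U\subseteq\D$ are positive semidefinite, then $\sigma$ is
analytic and $|\sigma|\le1$ on $U$.
\end{Tm}

Bolotnikov, Kheifets and Rodman \cite{BKR} carried this over to indefinite
Pick matrices. Call $\Lambda\subset\D$ {\em discrete} if it has no
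accumulation point in $\D$, and write $\sq P$ for the number of negative
eigenvalues, with multiplicities, of a Hermitian matrix $P$.

\begin{Dn}
Let $\Dom(f)=\D\setminus\Lambda$ with $\Lambda$ discrete. Put $\bk_0(f)=0$
and
$$
\bk_n(f)=\max_{z_1,\ldots,z_n}\sq P_n(f;z_1,\ldots,z_n),\qquad n\ge1.
$$
We write $f\in\cS_\kappa$ if the nondecreasing sequence $\bk_n(f)$ is
eventually equal to $\kappa$.
\end{Dn}

Krein and Langer \cite{KL} showed that the meromorphic members of
$\cS_\kappa$ are the quotients $S/B$, where $S$ is a Schur function, $B$ is
a Blaschke product of degree $\kappa$, and $S$ and $B$ have no common
zeros. Discontinuous members occur among the pseudomultipliers of Agler and
Young \cite{AY}, and finitely many exceptional points likewise appear in
the interpolation theorems of \cite{ACDR}. The following notion is taken
from \cite{BKR}.

\begin{Dn}\label{D:st}
Let $F=S/B$, where $S$ is a Schur function and $B$ is a Blaschke product of
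finite degree $q\ge0$ having no zero in common with $S$. Let $\cZ\subset\D$
consist of $\ell\ge0$ points, and let $\cW$ be the set of zeros of $B$
outside $\cZ$. A function $f:\D\setminus\cW\to\C$ is a {\em standard
function with $q$ poles and $\ell$ jumps} if $f=F$ off $\cZ$ and
$f(w)\ne F(w)$ for each $w\in\cZ$ (here $F(w)=\infty$ at a pole). The
points of $\cZ$ are its {\em jumps}.
\end{Dn}

In particular, a point may be both a pole and a jump. The purpose of this
paper is to give a simple proof of the next three statements, which are the
main results of \cite{BKR} (Theorems 1.7, 1.8 and 1.11 of the arXiv
version).

\begin{Tm}\label{T:main}
For a function $f$ on $\D\setminus\Lambda$, with $\Lambda$ discrete, and an
integer $\kappa\ge0$, the following are equivalent:
\begin{enumerate}
\item $f\in\cS_\kappa$.
\item For some $\ell$ with $0\le\ell\le\kappa$, the function $f$ is the
restriction of a standard function with $\kappa-\ell$ poles and $\ell$
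jumps, all the jumps lying in $\D\setminus\Lambda$.
\item $\bk_n(f)=\bk_{n+3}(f)=\kappa$ for some $n\ge0$.
\end{enumerate}
\end{Tm}

\begin{Tm}\label{T:count}
Let $f$ be a standard function with $q$ poles and $\ell$ jumps, or the
restriction of such a function to a set $\D\setminus\Lambda$ that contains
all the jumps, with $\Lambda$ discrete. Then $f\in\cS_{q+\ell}$, and the
least integer $N(f)$ with $\bk_{N(f)}(f)=q+\ell$ satisfies
$$
q+\ell\le N(f)\le q+2\ell.
$$
\end{Tm}

\begin{Tm}\label{T:2k}
A function $f$ as in Theorem \ref{T:main} belongs to $\cS_\kappa$ if and
only if $\bk_{2\kappa}(f)=\bk_{2\kappa+3}(f)=\kappa$.
\end{Tm}

Most of the work in \cite{BKR} goes into Theorem \ref{T:count}. There the
Pick matrix is passed through a chain of Stein equations, congruences and
limits, and two successive Schur complements are evaluated with the help of
realization formulas for Blaschke products. We use the same configuration
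of points, and divided differences as well, but we apply them to vectors
whose Gram matrix is the Pick matrix. The limiting vectors lie in a
negative definite subspace, so that no inner product has to be computed and
different singular points can be treated separately.

For ${\bf 3\Rightarrow1}$ we keep the plan of \cite{BKR}, which is to take
a Schur complement and apply Theorem \ref{T:H}. The explicit $J$-unitary
matrix function used there is replaced by a comparison of two orthogonal
decompositions. For ${\bf 3\Rightarrow2}$ the maximum principle takes the
place of the Krein--Langer theorem, which thus comes out as the case
$\ell=0$. Theorem \ref{T:H} is proved too, so only elementary complex
analysis and linear algebra are assumed, apart from the positivity noted in
the first paragraph.

The use of graphs in an indefinite inner product space for interpolation
problems is due to Ball and Helton \cite{BH}; see the survey \cite{BF}. The
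limiting vectors of Section 3 are akin to the polar and ambiguous vectors
by which Agler, Lykova and Young \cite{ALY} describe the singularities of
pseudomultipliers.

\smallskip

Section 2 treats Theorem \ref{T:H} and the implication
${\bf 3\Rightarrow1}$. Section 3, which is independent of it, treats
Theorem \ref{T:count}. The proofs are completed in Section 4. In Section 5
the local theorem of \cite{BKR} is deduced in a few lines.

\smallskip

The following notation is used throughout. A star denotes the complex
conjugate or the adjoint. The Hilbert space $\cK=\ell^2\oplus\ell^2$ carries
the continuous Hermitian form
$$
[(x,y),(x',y')]=\langle x,x'\rangle-\langle y,y'\rangle,
$$
linear in the first argument. Orthogonality and Gram matrices always refer
to this form, while limits refer to the norm. Put
$$
k(z)=(1,z,z^2,\ldots)\in\ell^2,\qquad v(z)=(k(z),f(z)k(z))\in\cK .
$$
Then $[v(z),v(w)]=K_f(z,w)$. Hence $\sq P_n(f;z_1,\ldots,z_n)$ is the
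largest dimension of a negative definite subspace of the span of
$v(z_1),\ldots,v(z_n)$. The function $k$ is analytic on $\D$, and
\begin{equation}\label{ind}
\mbox{the vectors $k^{(j)}(w)$, $w\in\D$, $j\ge0$, are linearly
independent.}
\end{equation}
Indeed, pairing $k^{(j)}(w)$ bilinearly with the coefficients of a
polynomial $p$ gives $p^{(j)}(w)$, and finitely many such values can be
prescribed at will. Finally, the Blaschke factor
$b_\lambda(z)=(z-\lambda)/(1-z\lambda^*)$, $\lambda\in\D$, has the rank one
kernel
\begin{equation}\label{bl}
\frac{1-b_\lambda(z)b_\lambda(w)^*}{1-zw^*}
=\frac{1-|\lambda|^2}{(1-z\lambda^*)(1-\lambda w^*)}.
\end{equation}

\section{Theorem \ref{T:main}: the implication ${\bf 3\Rightarrow1}$}

We begin with Hindmarsh's theorem. The argument is one step of the Schur
algorithm, as in the three-point Schwarz--Pick lemma of Beardon and Minda
\cite{BM}. It is included for completeness, with no claim of novelty.

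\medskip

\noindent{\bf Proof of Theorem \ref{T:H}:} Suppose that the Pick matrices
of orders one and two of a function $g$ are positive semidefinite. Then
$|g|\le1$. By the identity $(1-|s|^2)(1-|t|^2)=|1-st^*|^2-|s-t|^2$, the
inequality $\det P_2(g;z,w)\ge0$ reads
\begin{equation}\label{sp}
|g(z)-g(w)|\le|b_w(z)|\,|1-g(z)g(w)^*|.
\end{equation}
This applies to $g=\sigma$. If $|\sigma(w)|=1$ at some point, the last
factor equals $|\sigma(z)-\sigma(w)|$, and so $\sigma$ is constant.

Otherwise $|\sigma|<1$, and we show that $\sigma$ has a complex derivative
at any given $w\in U$. By (\ref{bl}), composing $\sigma$ on either side
with a Blaschke factor changes its Pick matrices by diagonal congruences.
So we may assume that $w=0$ and $\sigma(0)=0$. Let $g(z)=\sigma(z)/z$ on
$U\setminus\{0\}$. The Schur complement of the entry $K_\sigma(0,0)=1$ in
$P_3(\sigma;0,z_1,z_2)$ is
$$
\left[K_\sigma(z_i,z_j)-1\right]_{i,j=1}^2
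=\left[z_iK_g(z_i,z_j)z_j^*\right]_{i,j=1}^2 .
$$
Thus $P_2(g;z_1,z_2)\ge0$, and (\ref{sp}) gives
$|g(z_1)-g(z_2)|\le2|b_{z_2}(z_1)|$. By the Cauchy criterion $g$ has a
limit at $0$; that is, $\sigma'(0)$ exists. \qed

The next lemma is a coordinate-free form of a known structure theorem for
backward shift invariant spaces (see \cite{A} and \cite[Section 7.1]{BGR}).
Its proof imitates a classical derivation of the Christoffel--Darboux
formula. For $z\in\D$, let $\cG_z$ denote the two-dimensional space
$\{(\alpha k(z),\beta k(z)):\alpha,\beta\in\C\}$.

\begin{La}\label{L:cd}
Let $Y\subset\Dom(f)$ be a finite set, possibly empty, on which the Pick
matrix of $f$ is invertible. Let $\Pi$ be the orthogonal projection of
$\cK$ onto the nondegenerate space $\cM={\rm span}\,\{v(y):y\in Y\}$. Then
there are $e_+,e_-\in\cK$ with the following properties.
\begin{enumerate}
\item With $a(z)=[v(z),e_+]$ and $b(z)=[v(z),e_-]$, we have for
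$z,w\in\Dom(f)$
\begin{equation}\label{R}
R(z,w):=K_f(z,w)-[\Pi v(z),\Pi v(w)]
=\frac{a(z)a(w)^*-b(z)b(w)^*}{1-zw^*}.
\end{equation}
\item For $z\in\D\setminus Y$, no nonzero vector of $\cG_z$ is orthogonal
to both $e_+$ and $e_-$.
\end{enumerate}
\end{La}

\noindent{\bf Proof:} Let $V$ be the forward shift, acting on both
components of $\cK$; it preserves the form. Let $\cE$ be the space of pairs
of sequences supported at the index zero. It is orthogonal to $V\cK$ and
has one positive and one negative square. Each $x\in\cG_z$ satisfies
$$
x=x_0+zVx,
$$
where $x_0\in\cE$ is the part of $x$ at the index zero. Therefore $\cM$ is
contained in $\cL=\cE\oplus V\cM$. The space $\cL$ is nondegenerate and has
one more positive and one more negative square than $\cM$. Hence the
orthogonal complement of $\cM$ in $\cL$ has an orthogonal basis $e_+,e_-$
with $[e_\pm,e_\pm]=\pm1$. Computing the orthogonal projection of
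$x\in\cG_z$ onto $\cL$ from each of the two decompositions of $\cL$, we get
\begin{equation}\label{two}
x_0+zV\Pi x=\Pi x+[x,e_+]e_+-[x,e_-]e_- .
\end{equation}
Take the inner product of these identities for $x=v(z)$ and for $x=v(w)$:
$$
1-f(z)f(w)^*+zw^*[\Pi v(z),\Pi v(w)]
=[\Pi v(z),\Pi v(w)]+a(z)a(w)^*-b(z)b(w)^* .
$$
This is (\ref{R}). If $x\in\cG_z$ is orthogonal to $e_+$ and $e_-$, then
(\ref{two}) gives $(I-zV)\Pi x=x_0=(I-zV)x$. As $I-zV$ is invertible,
$x=\Pi x\in\cM$. For $z\notin Y$ this forces $x=0$, by (\ref{ind}). \qed

\noindent{\bf Proof of ${\bf 3\Rightarrow1}$ in Theorem \ref{T:main}:}
Choose $Y=\{y_1,\ldots,y_m\}\subset\Dom(f)$, with $m$ as small as possible,
whose Pick matrix $P$ has $\sq P=\kappa$. Then $m\le n$, and $Y$ is empty
if $\kappa=0$. The matrix $P$ is invertible. Indeed, suppose $P\xi=0$ with
$\xi_j\ne0$. Adding multiples of $\xi$ does not change the Hermitian form
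of $P$ and can annihilate the $j$th entry of any vector, so $y_j$ could be
dropped.

Apply Lemma \ref{L:cd} and put $U=\D\setminus(\Lambda\cup Y)$. The number
$R(z,w)$ is the inner product of $v(z)-\Pi v(z)$ and $v(w)-\Pi v(w)$, and
these vectors are orthogonal to $\cM$. Hence, for distinct
$z_1,\ldots,z_s\in U$,
\begin{equation}\label{in}
\sq P_{m+s}(f;y_1,\ldots,y_m,z_1,\ldots,z_s)
=\kappa+\sq\left[R(z_i,z_j)\right]_{i,j=1}^s .
\end{equation}
Since $\bk_{m+3}(f)\le\kappa$, the last matrix is positive semidefinite for
$s\le3$. The case $s=1$ gives $|b|\le|a|$ on $U$. By the second part of the
lemma, $a$ and $b$ have no common zero in $U$, so $a$ has no zero there.
With $\sigma=b/a$, formula (\ref{R}) becomes
$$
R(z,w)=a(z)K_\sigma(z,w)a(w)^*,\qquad z,w\in U.
$$
By Theorem \ref{T:H}, $\sigma$ is analytic and bounded by one on $U$. The
points of $\Lambda\cup Y$ are therefore removable singularities, and
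$\sigma$ extends to a Schur function. Consequently both sides of (\ref{in})
equal $\kappa$ for every $s$. Any finite subset of $\Dom(f)$ can be
enlarged to contain $Y$, so $f\in\cS_\kappa$. \qed

\section{Proof of Theorem \ref{T:count}}

We use the notation of Definition \ref{D:st}. Since $\bk_n(f)\le n$, it is
enough to prove that $\bk_n(f)\le q+\ell$ for all $n$ and that
$\bk_{q+2\ell}(f)\ge q+\ell$.

\smallskip

Let $\theta=\prod_{w\in\cZ}b_w$. Then $\theta Bf=\theta S$ on all of
$\Dom(f)$, because both sides vanish at the jumps. For any function $g$,
$$
K_{b_\lambda g}(z,w)-K_g(z,w)=g(z)K_{b_\lambda}(z,w)g(w)^* .
$$
So, by (\ref{bl}), multiplication by a Blaschke factor changes each Pick
matrix by a matrix of rank at most one. Since $\theta B$ has $q+\ell$
factors, each Pick matrix of $f$ differs from the positive semidefinite
Pick matrix of $\theta S$ by a matrix of rank at most $q+\ell$. Thus
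$\bk_n(f)\le q+\ell$.

\smallskip

For the other inequality, fix $w\in\cZ\cup\cW$ and let $r\ge0$ be the order
of $w$ as a pole of $F$. Put
$$
d_w=r+1,\quad u_w=v(w)\quad\mbox{if } w\in\cZ;\qquad\quad
d_w=r,\quad u_w=0\quad\mbox{if } w\in\cW .
$$
Then $\sum_w d_w=q+\ell$. On a small punctured disk about $w$ the function
$f$ is defined and equals $F$. There we set
$$
h_w(z)=(z-w)^r\,(v(z)-u_w).
$$
This function extends analytically to $w$; write
$h_w(z)=\sum_{j\ge0}h_{w,j}(z-w)^j$. Its first component is
$(z-w)^r(k(z)-k(w))$ if $w\in\cZ$ and $(z-w)^rk(z)$ if $w\in\cW$. In both
cases it vanishes to order $d_w$ at $w$, so that
$$
h_{w,j}=(0,g_{w,j}),\qquad 0\le j<d_w .
$$
Moreover, $g_{w,j}$ is a linear combination of $k(w),\ldots,k^{(j)}(w)$ in
which $k^{(j)}(w)$ has a nonzero coefficient. If $r=0$, then $w$ is a jump,
$d_w=1$, and $g_{w,0}=(F(w)-f(w))k(w)$. If $r\ge1$, the second component of
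$h_w$ has the form
$$
\varphi(z)k(z)-\gamma(z-w)^rk(w),\qquad \varphi(z)=(z-w)^rF(z),
$$
with a constant $\gamma$, and by the Leibniz rule the coefficient in
question is $\varphi(w)/j!\ne0$.

By (\ref{ind}), the $q+\ell$ vectors $h_{w,j}$ ($w\in\cZ\cup\cW$,
$0\le j<d_w$) are linearly independent. They lie in $0\oplus\ell^2$, so
{\em their Gram matrix is negative definite}.

Now choose, for each $w$, distinct points $t_0,\ldots,t_{d_w-1}$ near $w$
and different from it. For $0\le j<d_w$ form the divided difference
$$
\widetilde h_{w,j}
=\sum_{s=0}^j\frac{h_w(t_s)}{\prod_{0\le p\le j,\;p\ne s}(t_s-t_p)}
=\frac1{2\pi i}\oint\frac{h_w(\zeta)\,d\zeta}{(\zeta-t_0)\cdots(\zeta-t_j)},
$$
where the integral is over a fixed small circle about $w$. The sum shows
that $\widetilde h_{w,j}$ lies in the span of $u_w$ and the $v(t_s)$. The
integral shows that $\widetilde h_{w,j}\to h_{w,j}$ as the $t_s$ tend to
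$w$. Hence the Gram matrix of the $q+\ell$ vectors $\widetilde h_{w,j}$ is
negative definite once all the chosen points are close enough to their
centers. The Pick matrix of $f$ at these $q+\ell$ points and the $\ell$
jumps then has at least $q+\ell$ negative eigenvalues. \qed

\begin{Rk}
{\rm As in \cite{BKR}, the proof also locates the points. The value
$q+\ell$ is attained on every set consisting of the jumps and, for each
$w\in\cZ\cup\cW$, of $d_w$ further points sufficiently close to $w$.}
\end{Rk}

\section{Theorems \ref{T:main} and \ref{T:2k}: end of the proofs}

{\bf Proof of Theorem \ref{T:main}:} The implication ${\bf 2\Rightarrow1}$
is part of Theorem \ref{T:count}, and ${\bf 1\Rightarrow3}$ holds for all
large $n$ by definition. We prove ${\bf 3\Rightarrow2}$, keeping $Y$, $P$,
$U$, $e_\pm$ and the Schur function $\sigma$ from Section 2.

First we show that $f$ agrees on $U$ with a function meromorphic on $\D$.
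For $z\in\D$ consider the linear functional
$L_z(x)=[x,e_-]-\sigma(z)[x,e_+]$. The functions
$$
A(z)=L_z\big((k(z),0)\big),\qquad C(z)=L_z\big((0,k(z))\big)
$$
are analytic on $\D$, and $A+fC=b-\sigma a=0$ on $U$. Suppose that $C(z)=0$
at some $z\in U$. Then $A(z)=0$ as well, so $L_z$ vanishes on $\cG_z$. A
nonzero vector of $\cG_z$ orthogonal to $e_+$ is then orthogonal to $e_-$
too, contrary to Lemma \ref{L:cd}. Thus $C$ has no zeros in $U$, and
$F=-A/C$ is meromorphic on $\D$ and equal to $f$ on $U$.

Next we estimate $F$ near the unit circle. We have
$[\Pi v(z),\Pi v(z)]=\psi(z)P^{-1}\psi(z)^*$, where $\psi(z)$ is the row
with entries $K_f(z,y_j)$. Since $|1-zy_j^*|\ge1-|y_j|$, the modulus of
this number is at most $c(1+|f(z)|^2)$, with $c$ independent of $z$. The
inequality $R(z,z)\ge0$ therefore gives
$$
1-|F(z)|^2\ge-\delta(z)\,(1+|F(z)|^2)\quad(z\in U),\qquad
\delta(z):=c(1-|z|^2).
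$$
Hence $|F|^2\le(1+\delta)/(1-\delta)$ at the points of $U$ where
$\delta<1$. As $U$ is dense in $\D$, it follows that $F$ has no poles near
the circle and that $\limsup_{|z|\to1}|F(z)|\le1$. In particular $F$ has
finitely many poles, say $q$ with multiplicities. Let $B$ be the Blaschke
product with exactly these zeros. Then $S=BF$ is analytic on $\D$, has no
zero in common with $B$, and is a Schur function by the maximum principle.

Finally, let $\cZ=\{z\in\Dom(f):f(z)\ne F(z)\}$, which includes any poles
of $F$ in $\Dom(f)$. This set is contained in $Y$; let $\ell$ be its
cardinality. Then $f$ is the restriction of a standard function with $q$
poles and with the $\ell$ jumps $\cZ\subset\Dom(f)$. Theorem \ref{T:count}
gives $f\in\cS_{q+\ell}$, while Section 2 gives $f\in\cS_\kappa$. So
$q+\ell=\kappa$. \qed

\noindent{\bf Proof of Theorem \ref{T:2k}:} Sufficiency is
${\bf 3\Rightarrow1}$ with $n=2\kappa$. Conversely, if $f\in\cS_\kappa$,
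then Theorems \ref{T:main} and \ref{T:count} give
$N(f)\le q+2\ell\le2\kappa$, so $\bk_n(f)=\kappa$ for all $n\ge2\kappa$.
\qed

\section{The local theorem}

The vectors $v(z)$ also give a short proof of \cite[Theorem 5.2]{BKR}. For
meromorphic functions this result is contained in
\cite[Theorem 1.1.4]{ADRS}.

\begin{Tm}
Let $f\in\cS_\kappa$ have $q$ poles in $\D$, and let
$\Omega\subseteq\Dom(f)$ be a nonempty open set containing exactly
$\ell_\Omega$ of its jumps. Then the maximum of
$\sq P_n(f;z_1,\ldots,z_n)$ over all $n$ and all
$z_1,\ldots,z_n\in\Omega$ is $q+\ell_\Omega$.
\end{Tm}

\noindent{\bf Proof:} Delete from $\Dom(f)$ the jumps outside $\Omega$. By
Theorem \ref{T:count} the resulting function, still denoted by $f$, belongs
to $\cS_{q+\ell_\Omega}$. This gives the upper bound. It also gives
$q+\ell_\Omega$ vectors in the span of $\{v(z):z\in\Dom(f)\}$ whose Gram
matrix is negative definite.

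The function $v$ is analytic on the connected open set obtained by removing
the remaining jumps from $\Dom(f)$, and these jumps lie in $\Omega$. By the
identity theorem, a continuous linear functional that annihilates $v(z)$
for all $z\in\Omega$ does so for all $z\in\Dom(f)$. The $q+\ell_\Omega$
vectors can therefore be approximated by finite linear combinations of the
$v(z)$ with $z\in\Omega$. Sufficiently close approximations still have a
negative definite Gram matrix. \qed

\begin{thebibliography}{99}

\bibitem{ALY} J. Agler, Z. A. Lykova and N. J. Young, {\em A Hilbert space
approach to singularities of functions}, arXiv:2205.05012.

\bibitem{AY} J. Agler and N. J. Young, {\em Functions which are almost
multipliers of Hilbert function spaces}, Proc. London Math. Soc. {\bf 76}
(1998), 453--475.

\bibitem{A} D. Alpay, {\em A structure theorem for reproducing kernel
Pontryagin spaces}, J. Comput. Appl. Math. {\bf 99} (1998), 413--422.

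\bibitem{ACDR} D. Alpay, T. Constantinescu, A. Dijksma and J. Rovnyak,
{\em A note on interpolation in the generalized Schur class},
arXiv:math/0008057.

\bibitem{ADRS} D. Alpay, A. Dijksma, J. Rovnyak and H. de Snoo, {\em Schur
Functions, Operator Colligations, and Reproducing Kernel Pontryagin
Spaces}, Birkh\"auser, Basel, 1997.

\bibitem{BF} J. A. Ball and Q. Fang, {\em Nevanlinna--Pick interpolation
via graph spaces and Kre\u{\i}n-space geometry: a survey}, Oper. Theory
Adv. Appl. {\bf 222}, Birkh\"auser, Basel, 2012.

\bibitem{BGR} J. A. Ball, I. Gohberg and L. Rodman, {\em Interpolation of
Rational Matrix Functions}, Birkh\"auser, Basel, 1990.

\bibitem{BH} J. A. Ball and J. W. Helton, {\em A Beurling--Lax theorem for
the Lie group $U(m,n)$ which contains most classical interpolation theory},
J. Operator Theory {\bf 9} (1983), 107--142.

\bibitem{BM} A. F. Beardon and D. Minda, {\em A multi-point Schwarz--Pick
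lemma}, J. Anal. Math. {\bf 92} (2004), 81--104.

\bibitem{BKR} V. Bolotnikov, A. Kheifets and L. Rodman, {\em Functions with
Pick matrices having bounded number of negative eigenvalues},
arXiv:math/0206153.

\bibitem{H} A. C. Hindmarsh, {\em Pick's conditions and analyticity},
Pacific J. Math. {\bf 27} (1968), 527--531.

\bibitem{KL} M. G. Krein and H. Langer, {\em \"Uber die verallgemeinerten
Resolventen und die charakteristische Funktion eines isometrischen
Operators im Raume $\Pi_\kappa$}, Colloq. Math. Soc. J\'anos Bolyai {\bf 5}
(1972), 353--399.

\end{thebibliography}

\end{document}
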